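\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath,tikz,hyperref}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{On the Density of Simple 3-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is \emph{$3$-planar} if it has a drawing with at most three
crossings on each edge. Bekos, Kaufmann and Raftopoulou~\cite{BKR16}
showed that $\frac{11}{2}n-11$ is a tight bound on the number of edges
when non-homotopic parallel edges and self-loops are permitted, and
conjectured that the bound for simple graphs is $\frac{11}{2}n-15$. So
far, the best upper bound for simple graphs has been
$\frac{11}{2}n-12$~\cite{BK}. In this paper, we settle the conjecture.
It holds for every $n\geq4$ except $n=12$, where the maximum is $52$,
one more than conjectured. The bound of $\frac{11}{2}n-15$ is attained
for infinitely many~$n$.
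\end{abstract}

\section{Introduction}
\label{sec:introduction}
By Euler's formula, a planar graph on $n\geq 3$ vertices has at most
$3n-6$ edges. A basic question about nearly planar graphs is how this
number grows when a few crossings are tolerated. It has been studied
most closely for \emph{$k$-planar graphs}, in which each edge may be
crossed $k$ times, partly because bounds for small $k$ lead to better
constants in the Crossing Lemma.

For $k=1$ and $k=2$, the bounds are $4n-8$ and $5n-10$, and simple
graphs attain both~\cite{PT97}. For $k=4$, Ackerman~\cite{Ack19} proved
a bound of $6n-12$, which B\"ungener~\cite{Bun25} extended to
multigraphs. For $k=5$, a bound of $7n-14$ is known for simple
drawings~\cite{BFKP}.

The first case in which the tight bound for simple graphs has remained
open is $k=3$. Pach, Radoi\v{c}i\'c, Tardos and T\'oth~\cite{PRTT}
proved an upper bound of $\frac{11}{2}n-11$ and constructed simple
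$3$-planar graphs with $\frac{11}{2}n-15$ edges. Bekos, Kaufmann and
Raftopoulou~\cite{BKR16} extended the upper bound to non-homotopic
multigraphs, where it cannot be improved, and conjectured that
$\frac{11}{2}n-15$ is the right value for simple graphs.\footnote{This
value has occasionally been quoted as a known upper bound, e.g.,
in~\cite{Bin}. In~\cite{PRTT} it is only a lower bound.} Their later
characterization of the extremal multigraphs~\cite{BKR17} lowered the
bound for simple graphs to $\frac{11}{2}n-11.5$. B\"ungener and
Kaufmann~\cite{BK} lowered it to $\frac{11}{2}n-12$, which is the best
bound we are aware of.

We close the remaining gap. We prove that a simple $3$-planar graph on
$n\geq4$ vertices has at most $\frac{11}{2}n-15$ edges, unless $n=12$.
For $n=12$ the conjecture is false, and the maximum is
$52=\frac{11}{2}n-14$.

The proof uses discharging. We start from the charges of Ackerman and
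Tardos~\cite{AT07}. From Ackerman~\cite{Ack19} we take the reduction to
$2$-connected planarizations, the idea of reserving charge for the
vertices, and the transport of charge through rows of quadrilaterals.
Our rules for triangular cells adapt those of B\"ungener and
Kaufmann~\cite{BK}. The new ingredient is the way in which simplicity is
used. The cells around a vertex form a polygon with at least three
corners, and we let the cells pay for each of these corners. Only one
kind of cell is unable to pay, and it leads to the exception at $n=12$.

Section~\ref{sec:preliminaries} fixes the terminology and describes the
exceptional drawings. In Section~\ref{sec:upper-bound} we derive the
bound from two properties of the charges, which are established in
Section~\ref{sec:charge}. Open problems are listed in
Section~\ref{sec:conclusions}.

\section{Preliminaries}
\label{sec:preliminaries}
Graphs are simple unless stated otherwise, and are drawn on the sphere.
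Edges are Jordan arcs that pass through no vertex. Two edges have
finitely many common points, each a common endpoint or a proper
crossing, and no three edges cross at one point. A drawing is
\emph{$3$-planar} if every edge has at most three crossings. It is
\emph{simple} if any two edges have at most one common point, endpoints
included. We need one result from the literature.

\begin{lemma}[Pach et al.~\cite{PRTT}]
Every simple $3$-planar graph has a simple $3$-planar drawing.
\label{lem:simple}
\end{lemma}

The vertices and crossings of a drawing cut its edges into
\emph{segments}, which form a plane graph, the \emph{planarization}. We
call its faces \emph{cells}. The word \emph{vertex} always refers to a
vertex of the drawn graph. A segment is \emph{inner} if it joins two
crossings and \emph{outer} if it joins a crossing to a vertex; any other
segment is an uncrossed edge. For a cell $f$ bounded by a cycle, let
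$|f|$, $\nu(f)$ and $\pi(f)$ be the numbers of segments, vertices and
uncrossed edges on this cycle. If $\nu(f)=t$, then $f$ is a
\emph{$t$-cell}. For $|f|=3,4,5$ it is also called a
\emph{$t$-triangle}, \emph{$t$-quadrilateral} or \emph{$t$-pentagon}.

We now describe the exceptional drawings. Take vertices $p_i$,
$i\in\mathbb{Z}_{12}$. Draw the edges $p_ip_{i+1}$ and $p_ip_{i+2}$
without crossings, so that the twelve triangles $p_{i-1}p_ip_{i+1}$ form
an annulus between two hexagonal faces. Draw each edge $p_{i-1}p_{i+2}$
through the two triangles that share $p_ip_{i+1}$. Finally, insert into
each hexagon its six short diagonals and two of its three long
diagonals. A simple drawing of this form is called a \emph{drum}. Its
graph is simple and has $36+2\cdot8=52$ edges.

\begin{lemma}
A drum is $3$-planar and has no $0$-triangle. If deleting a vertex $v$
from a $3$-planar drawing leaves a drum, then $v$ has degree at most two.
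\label{lem:drum}
\end{lemma}
\begin{proof}
Edge $p_ip_{i+2}$ is uncrossed and $p_ip_{i+1}$ is crossed once. Edge
$p_{i-1}p_{i+2}$ crosses exactly $p_{i-2}p_{i+1}$, $p_ip_{i+1}$ and
$p_ip_{i+3}$. In a hexagon $q_0\ldots q_5$ with long diagonals $q_0q_3$
and $q_1q_4$, the edges $q_1q_3$ and $q_4q_0$ have two crossings, and
the other six diagonals have three. No three edges cross pairwise, so
there is no $0$-triangle.

The edges at $v$ cannot cross an edge that has three crossings in the
drum. Consider the regions into which the latter edges cut the sphere.
Any two non-consecutive vertices of a hexagon are separated inside it by
one of these edges. Hence, each part of a hexagon has at most two
vertices on its boundary, and they are consecutive. Each part of the
annulus either has a single vertex on its boundary or is a $2$-triangle
along a side of a hexagon. So every region has at most two vertices on
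its boundary.\qed
\end{proof}

Our aim is to prove the following statement.
\begin{itemize}
\item[$(*)$] \emph{Every simple $3$-planar drawing with $n\geq4$
vertices and more than $\frac{11}{2}n-15$ edges is a drum.}
\end{itemize}
Until the end of Section~\ref{sec:charge}, we assume that $(*)$ is
false. We choose a counterexample $\Gamma$ with the fewest vertices and,
subject to this, with the fewest $0$-triangles. Let $G$ be its graph,
with $n$ vertices and $m\geq\frac{11}{2}n-\frac{29}{2}$ edges. Since
$\binom n2\leq\frac{11}{2}n-15$ for $4\leq n\leq8$, we have $n\geq9$. By
minimality,
\begin{equation}
\text{a subgraph of $G$ on $n'$ vertices, $4\leq n'<n$, has at most
$\tfrac{11}{2}n'-14$ edges.}
\label{eq:induction}
\end{equation}

\begin{lemma}
The minimum degree of $G$ is at least six, and the planarization of
$\Gamma$ is $2$-connected.
\label{lem:connected}
\end{lemma}
\begin{proof}
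Deleting a vertex of degree at most five leaves more than
$\frac{11}{2}(n-1)-15$ edges, and hence a drum. Then $n=13$, and
Lemma~\ref{lem:drum} gives $m\leq54$, whereas $m\geq57$.

Suppose that the planarization is disconnected, or becomes so when a
vertex or crossing $x$ is removed. Every component contains a vertex,
since from a crossing we can follow an edge away from $x$. If $x$ is a
crossing, then deleting the two edges through $x$ splits $G$ into two
disjoint graphs with at least six vertices each. By~\eqref{eq:induction},
$m\leq\frac{11}{2}n-26$. Otherwise, $G$ is the union of two smaller
graphs that share at most one vertex and have at least seven vertices
each, so $m\leq\frac{11}{2}(n+1)-28$. Both bounds are too small.\qed
\end{proof}

As $\Gamma$ is simple, every cell is now bounded by a cycle of length at
least three. While some cell has two vertices that are not consecutive
on its boundary, we join them inside the cell by an uncrossed
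\emph{auxiliary} edge, which may be parallel to another edge. Each such
step splits a cell into two shorter ones. So the process ends with a
drawing $\Gamma^+$ that has $m^+\geq m$ edges and the same $0$-cells as
$\Gamma$. From now on we work in $\Gamma^+$. Each of its cells is a
$0$-cell, a $1$-cell, a $2$-cell with one uncrossed edge, or a
$3$-triangle. We will often use two consequences.
\begin{itemize}
\item[(O1)] A cell with two outer segments that meet at a crossing is a
$2$-triangle.
\item[(O2)] A cell with an inner segment between two outer segments is a
$1$-triangle or a $2$-quadrilateral.
\end{itemize}

\section{The Density of Simple 3-Planar Graphs}
\label{sec:upper-bound}
In this section, we assign charges to the cells and derive a
contradiction from two properties, (P1) and (P2), whose proofs are
deferred to Section~\ref{sec:charge}. For a vertex $v$, let
\[
c(v)=(\text{number of uncrossed edges at }v)+\sum_{f\ni v}(|f|-3).
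\]

\begin{lemma}
Every vertex $v$ satisfies $c(v)\geq3$.
\label{lem:corners}
\end{lemma}
\begin{proof}
Removing $v$ from the boundary of a cell $f\ni v$ leaves a path of
$|f|-2$ segments. These paths, in their order around $v$, form a closed
walk $W$ of length at least $\deg(v)\geq6$. Where two paths meet at a
crossing, $W$ continues along the same edge. It changes to another edge
at the interior nodes of the paths and where two paths meet at a vertex.
Thus, $W$ changes edges exactly $c(v)$ times. No edge contains a closed
curve, so $c(v)\geq2$. If $c(v)=2$, then $W$ runs along two edges that
have two common points. Since $\Gamma$ is simple, one of them is
auxiliary and has one segment. The other has at most four segments, so
$W$ has length at most five; a contradiction.\qed
\end{proof}

Let $X=\sum_v(c(v)-3)\geq0$. For a parameter
$\alpha\in[4,\frac{24}{5}]$, we give each cell $f$ the charge
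\[
\ch(f)=(5\alpha-6)\bigl(|f|+\nu(f)-4\bigr)-\alpha\,\nu(f)
-(3\alpha-8)\bigl(\nu(f)(|f|-3)+\pi(f)\bigr).
\]
Only the two extreme values of $\alpha$ will be used. Euler's formula
gives $\sum_f(|f|+\nu(f)-4)=4n-8$; see~\cite{AT07}. Moreover,
$\sum_f\nu(f)=2m^+$ and
$\sum_f\bigl(\nu(f)(|f|-3)+\pi(f)\bigr)=\sum_vc(v)=3n+X$. Hence,
\begin{equation}
\sum_f\ch(f)+(3\alpha-8)X
=2\alpha\Bigl(\frac{11}{2}n-20+\frac{24}{\alpha}-m^+\Bigr).
\label{eq:total}
\end{equation}

A $1$-quadrilateral is \emph{critical} if each of its two inner segments
borders a $1$-triangle and lies on an edge with three crossings. Let
$vxyz$ be a critical cell with vertex $v$, and let $xyu$ and $yzw$ be
the two $1$-triangles; see Figure~\ref{fig:main}a. By (O1), the fourth
cell at $y$ is a $2$-triangle. The four cells together form a triangle
$vuw$, which we call a \emph{tile}. Its \emph{apex} is $v$, its
\emph{base} is the uncrossed edge $uw$, and its \emph{rungs} are the
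edges $vu$ and $vw$, each crossed exactly once. Each of the four cells
determines the tile, so distinct tiles have disjoint interiors.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\fill[gray!25] (0,2)--(-.75,1)--(0,.667)--(.75,1)--cycle;
\draw[thick] (0,2)--(-1.5,0)--(1.5,0)--cycle;
\draw (1.5,0)--(-1.875,1.5) (-1.5,0)--(1.875,1.5);
\draw (-1.6,1.05)--(-1.25,1.55) (1.6,1.05)--(1.25,1.55);
\fill (0,2) circle (2pt) (-1.5,0) circle (2pt) (1.5,0) circle (2pt);
\node[above] at (0,2) {$v$};
\node[below] at (-1.5,0) {$u$};
\node[below] at (1.5,0) {$w$};
\node at (-.8,1.25) {$x$};
\node at (.8,1.25) {$z$};
\node at (0,.42) {$y$};
\node at (-1.5,1.62) {$x'$};
\node at (0,-1.2) {(a)};
\begin{scope}[xshift=5.5cm,yshift=.3cm]
\fill[gray!25] (-.5,0)--(.5,0)--(0,.866)--cycle;
\draw (-1.5,0) node[left]{$\rho_6$}--(1.5,0) node[right]{$\rho_3$};
\draw (-1,-.866) node[left]{$\rho_1$}--(.5,1.732) node[right]{$\rho_4$};
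\draw (1,-.866) node[right]{$\rho_2$}--(-.5,1.732) node[left]{$\rho_5$};
\node at (0,.3) {$T$};
\node at (0,-1.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a)~A tile with apex $v$; its critical cell is gray.
(b)~The six rays of a $0$-triangle.}
\label{fig:main}
\end{figure}

Theorem~\ref{thm:charge} in Section~\ref{sec:charge} provides the
following.
\begin{itemize}
\item[(P1)] For each $\alpha\in[4,\frac{24}{5}]$, the charge can be
redistributed among the cells, never passing over an uncrossed edge, so
that the final charge $\ch^*(f)$ is at least $4-\alpha$ if $f$ is
critical and at least $0$ otherwise.
\item[(P2)] Every rung belongs to two tiles.
\end{itemize}

Let $b$ be the number of tiles. For $\alpha=\frac{24}{5}$, the right
side of~\eqref{eq:total} is
$\frac{48}{5}(\frac{11}{2}n-15-m^+)\leq-\frac{24}{5}$. By (P1), the left
side is at least $-\frac45b+\frac{32}{5}X$. Therefore,
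\begin{equation}
b\geq6+8X.
\label{eq:tiles}
\end{equation}
For the rest of this section, let $\alpha=4$. By (P1), all final charges
are non-negative, and~\eqref{eq:total} reads
\begin{equation}
\sum_f\ch^*(f)+4X=8\Bigl(\frac{11}{2}n-14-m^+\Bigr)\leq4.
\label{eq:budget}
\end{equation}
It follows that $m^+\leq\frac{11}{2}n-14<m+1$, so there are no auxiliary
edges after all. It also follows that $X\leq1$. We call a vertex $v$
\emph{regular} if $c(v)=3$. At most one vertex is not regular. It has
$c(v)=4$, and we call it \emph{exceptional}.

By (P2), the tiles form cyclic sequences, called \emph{chains}, in which
consecutive tiles share a rung. As we travel along a chain, each tile
has its apex on one side (left or right) and its base on the other. A
\emph{fan} is a maximal run of consecutive tiles with the apex on the
same side; these tiles have a common apex $v$. No fan is a whole chain,
since then all cells at $v$ would be critical and $c(v)=\deg(v)\geq6$.
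So left and right fans alternate along each chain.

The uncrossed edges at a vertex $v$, if there are any, divide the cells
around $v$ into \emph{sectors}. The \emph{value} of a sector is
$1+\sum(|f|-3)$, summed over its cells. The values of the sectors at $v$
add up to $c(v)$. A sector of value $1$ is \emph{flat}. A fan of $j$
tiles with apex $v$ is preceded and followed by tiles whose bases end at
$v$. These bases delimit a sector of value $j+1$, which we call a
\emph{fan sector}.

\begin{lemma}
Every apex $v$ is the apex of exactly one fan. If $v$ is regular, this
fan has one tile; otherwise, it has one or two. If $v$ is regular or the
fan has two tiles, then $v$ has exactly one other sector, which is flat.
\label{lem:fans}
\end{lemma}
\begin{proof}
Let $v$ be regular, so a fan at $v$ has at most two tiles. Suppose that
it has two, with rungs $vq_1,vq_2,vq_3$ in this order. Its sector is
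then the only one at $v$, so the tiles before and after the fan have the
same base $vw$. The edge that crosses a rung joins the two vertices
opposite to the rung in its two tiles, and it crosses no other rung.
Hence, $vq_1$ and $vq_3$ are crossed by two distinct edges that both
join $w$ and $q_2$. This contradicts the simplicity of $G$. So the fan
has one tile, and what remains at $v$ is one sector of value $1$.

Let $v$ be exceptional, and suppose that all its sectors are fan
sectors. An uncrossed edge $vw$ is then the base of two tiles. Their
apexes $q$ and $q'$ are regular, so each of the two tiles is a fan by
itself. The tiles beyond the rungs $wq$ and $wq'$ therefore have apex
$w$. Thus, the regular vertex $w$ has a fan sector on each side of $wv$,
contrary to the first paragraph. So some sector at $v$ is not a fan
sector. The claims follow, since the values add up to $4$ and a fan
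sector has value at least $2$.\qed
\end{proof}

Consider a chain with $r$ left and $r$ right fans. Suppose that every
right fan is a single tile and that every left apex has exactly two
sectors, one of them flat. The bases on the left side then join the $r$
distinct left apexes in cyclic order. Each of these apexes has two
distinct uncrossed edges and $G$ is simple, so the bases form a cycle of
length $r\geq3$. We call the disk $D$ that this cycle bounds on the side
away from the chain an \emph{$r$-cap}. Caps on the right side are
defined symmetrically. Let
\[
\sigma(D)=\sum_{f\subseteq D}\ch^*(f)
+4\sum_{v\text{ interior to }D}(c(v)-3)\ \geq 0
\]
be the contribution of $D$ to~\eqref{eq:budget}. A $6$-cap is
\emph{full} if it has no interior vertex and contains six short and two
long diagonals.

\begin{lemma}
Let $D$ be an $r$-cap. If $r\neq6$, then $\sigma(D)\geq4$. If $r=6$ and
$D$ is not full, then $\sigma(D)\geq8$.
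\label{lem:cap}
\end{lemma}
\begin{proof}
Let $D$ have $i$ interior vertices and $\mu$ interior edges. Summing
over the cells in $D$, we have $\sum(|f|+\nu(f)-4)=2r+4i-4$ by Euler's
formula, and $\sum\nu(f)=2\mu+r$. Each boundary vertex has just one
sector in $D$, and this sector is flat. Hence,
$\sum\bigl(\nu(f)(|f|-3)+\pi(f)\bigr)$ equals $r$ plus the sum of $c(v)$
over the interior vertices. No charge enters or leaves $D$, so
\[
\sigma(D)=14(2r+4i-4)-4(2\mu+r)-4(r+3i)=20r+44i-56-8\mu .
\]

Let $q$ be a boundary vertex, with neighbors $q^-$ and $q^+$ on the
boundary. All cells of its flat sector are triangles. Their sides
opposite to $q$ form a single edge $q^-q^+$, the \emph{ear} of $q$, and
the triangle $q^-qq^+$ contains no further vertex. The ear crosses all
interior edges of $D$ at $q$, so there are at most three of them.

Suppose that $i\geq1$. For $r=3$, an ear is a side of $D$. For $r=4$,
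opposite vertices have the same ear. In both cases the triangles
$q^-qq^+$ cover $D$, which is impossible. So $r\geq5$ and the ears are
$r$ distinct diagonals. Each boundary vertex is incident to two of them
and to at most one other interior edge. The interior vertices span at
most $\frac{11}{2}(i-1)$ edges, trivially for $i\leq3$ and
by~\eqref{eq:induction} otherwise. Thus, $\mu\leq2r+\frac{11}{2}(i-1)$
and $\sigma(D)\geq4r-12\geq8$.

Now let $i=0$, so that
$\mu\leq\min\{r(r-3)/2,\lfloor3r/2\rfloor\}$. For $r=3,4,5,7$ this gives
$\sigma(D)\geq4,8,4,4$, respectively. For $r\geq8$ it gives
$\sigma(D)\geq8r-56\geq8$. For $r=6$ we have $\sigma(D)=64-8\mu\geq0$.
So either $\sigma(D)\geq8$ or $\mu=8$. In the latter case $D$ is full,
because it contains all six ears.\qed
\end{proof}

\noindent The main result now follows.

\begin{theorem}
A simple $3$-planar graph on $n\geq4$ vertices, $n\neq12$, has at most
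$\frac{11}{2}n-15$ edges. This bound is attained for $n=10$ and for all
$n\geq18$ divisible by $6$. For $n=12$, the maximum number of edges is
$52$.
\label{thm:main}
\end{theorem}
\begin{proof}
We first show that the counterexample $\Gamma$ does not exist.
By~\eqref{eq:tiles}, it has at least one chain. There are two cases.
\begin{itemize}
\item \emph{Some chain has only regular apexes:} By
Lemma~\ref{lem:fans}, it consists of $2r$ tiles with distinct apexes,
alternately left and right. So it is an annulus between two disjoint
$r$-caps $D_1$ and $D_2$. By~\eqref{eq:budget},
$\sigma(D_1)+\sigma(D_2)\leq4$. By Lemma~\ref{lem:cap}, $r=6$ and both
caps are full. Hence, $\Gamma$ is a drum, contrary to its choice.

\item \emph{Every chain has an exceptional apex:} Then $X=1$. The
exceptional vertex $v$ is the apex of only one fan, so there is only one
chain. Let it have $2r$ fans. By Lemma~\ref{lem:fans}, $b\leq2r+1$, and
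the chain has an $r$-cap $D$. This cap lies on the side of $v$ if the
fan of $v$ has two tiles, and on the opposite side otherwise.
By~\eqref{eq:budget}, all final charges are zero. Since $v$ is not
interior to $D$, we get $\sigma(D)=0$. Thus, $r=6$ and $b\leq13$,
whereas~\eqref{eq:tiles} requires $b\geq14$.
\end{itemize}
This proves $(*)$. The upper bounds follow by Lemma~\ref{lem:simple},
and a drum attains the bound for $n=12$. The other lower bounds are
given in Appendix~\ref{app:bound}.\qed
\end{proof}

\section{The Redistribution of the Charge}
\label{sec:charge}
It remains to prove (P1) and (P2); see Theorem~\ref{thm:charge}. We
state the rules first and then examine the cells by kind
(Lemmas~\ref{lem:triangles}--\ref{lem:large}). Fix
$\alpha\in[4,\frac{24}{5}]$. The initial charge of a cell with $j$ inner
segments is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
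\begin{tabular}{l|c|ccc}
 & in general & triangle & quadrilateral & pentagon\\ \hline
$0$-cell & $(5\alpha-6)(j-4)$ & $6-5\alpha$ & $0$ & $5\alpha-6$\\
$1$-cell & $(2\alpha+2)(j-1)-\alpha$ & $-\alpha$ & $\alpha+2$ & $3\alpha+4$\\
$2$-cell & $(10-\alpha)j+2$ & $2$ & $12-\alpha$ & $22-2\alpha$\\
$3$-cell & & $12-2\alpha$ & &
\end{tabular}
\end{center}

Leave a $0$- or $1$-triangle through an inner segment. As long as the
cell entered is a $0$-quadrilateral, leave it through the opposite side.
We call this route a \emph{corridor} (cf.~the wedges of~\cite{Ack19}).
The two edges that carry the other sides of the triangle run along the
corridor, so it ends after finitely many steps. The cell in which it
ends \emph{supplies} the triangle. A supplier is not a triangle, since
otherwise these two edges would meet twice. A corridor can be retraced,
so a cell supplies at most one triangle through each inner segment.

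Let $T$ be a $0$-triangle. Its three edges continue beyond $T$ in six
\emph{rays} $\rho_1,\ldots,\rho_6$, numbered cyclically as in
Figure~\ref{fig:main}b. The sides of $T$ lie between $\rho_1$ and
$\rho_2$, between $\rho_3$ and $\rho_4$, and between $\rho_5$ and
$\rho_6$. We denote them by $s_{12}$, $s_{34}$ and $s_{56}$. The rays
$\rho_i$ and $\rho_{i+3}$ belong to the same edge, so \emph{together
they have at most one crossing}. In particular, at most three rays are
crossed. Each side of $T$ has one of three types.
\begin{itemize}
\item \emph{Type A:} Its two rays are uncrossed, or it borders a
$0$-quadrilateral. In both cases, the supplier is a $2$-quadrilateral
by~(O2).
\item \emph{Type B:} Exactly one of its rays is crossed. The supplier is
the adjacent cell, which has a vertex and at least two inner segments.
\item \emph{Type C:} Both rays are crossed, and the adjacent cell is not
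a $0$-quadrilateral. The supplier is this cell, which has at least three
inner segments.
\end{itemize}
A side of type B is \emph{weak} if its supplier is a $1$-quadrilateral
that also supplies a $1$-triangle through a corridor containing a
$0$-quadrilateral.

\begin{lemma}
If a $0$-triangle $T$ shares a crossing with another $0$-triangle, then
two sides of $T$ have type A and the third has type B.
\label{lem:flip}
\end{lemma}
\begin{proof}
The other triangle $T'$ cannot share a side with $T$. So we may assume
that it lies between $\rho_6$ and $\rho_1$. These rays are crossed.
Hence, $\rho_3$ and $\rho_4$ are uncrossed, and $s_{34}$ has type A. If
a side of $T$ borders a $0$-quadrilateral, say $s_{12}$, then it has
type A as well. In this case $\rho_2$ is crossed and $\rho_5$ is not, so
$s_{56}$ has type B.

Otherwise, flip $T$ in $\Gamma$, that is, move one of its edges over the
crossing of the other two. The same pairs of edges cross as before, and
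$T$ is replaced by a new $0$-triangle. The three distinct cells along
the sides of $T$ lose one segment each, the cells opposite to its
corners gain one per corner, and no other cell changes. So $T'$ is no
longer a triangle. No further $0$-triangle arises, because no side of
$T$ bordered a $0$-quadrilateral. The new drawing still has a
$0$-triangle, so it is not a drum. It is therefore a counterexample with
fewer $0$-triangles than $\Gamma$; a contradiction.\qed
\end{proof}

\noindent The charge is moved in three steps, none of which passes over
an uncrossed edge.
\begin{description}
\item[Step 1.] Each $2$-triangle considers the two cells across its
outer segments. It divides its charge of $2$ equally among those that
are not $2$-triangles, and keeps it if both are.
\item[Step 2.] Each $1$-triangle takes from its supplier the amount that
raises its charge to $0$.
\item[Step 3.] Each $0$-triangle $T$ takes, through each side of type A,
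the whole charge of the supplier. If exactly two sides have type A, it
takes $\alpha-1$ through the third. If at most one side has type A, it
takes
\begin{itemize}
\item through a side of type B: $5$ if the side is weak, and $6$
otherwise;
\item through a side of type C: $\alpha$ if $T$ has a weak side, and
$\alpha-1$ otherwise.
\end{itemize}
\end{description}
A $1$-triangle is \emph{light} if its inner segment lies on an edge with
only two crossings.

\begin{lemma}
In Step~2, a $1$-triangle takes at most $\alpha-1$, and a light one at
most $\alpha-2$. All triangles, $0$-quadrilaterals and
$2$-quadrilaterals have non-negative final charge.
\label{lem:triangles}
\end{lemma}
\begin{proof}
The edge that carries the inner segment of a $1$-triangle continues with
an outer segment in at least one direction, and in both if the triangle
is light. By (O1), each such direction yields an adjacent $2$-triangle,
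which gives at least $1$ in Step~1. This proves the first claim.

A $2$-quadrilateral has one inner segment. It pays either its whole
charge or at most $\alpha-1<12-\alpha$. Among the remaining cells in the
statement, only a $0$-triangle $T$ needs an argument. We show that it
receives at least $18\geq5\alpha-6$.

If at least two sides have type A, then $T$ receives at least
$2(12-\alpha)+(\alpha-1)=23-\alpha>18$. Otherwise, since at most three
rays are crossed, the types are BBB, ABB or ABC.

In case BBB, crossed and uncrossed rays alternate around $T$. So no cell
opposite to a corner of $T$ is a $0$-quadrilateral, and no side is weak.
Hence, $T$ receives $18$.

In the other two cases, both rays of the side of type A, say $s_{12}$,
are uncrossed. One of $\rho_3$ and $\rho_6$ is uncrossed too. By (O1),
the supplier of $s_{12}$ borders a $2$-triangle along an outer segment,
so it pays at least $13-\alpha$. In case ABB, $T$ receives at least
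$(13-\alpha)+10>18$. In case ABC, the sides of types B and C yield
$\alpha+5$ together, so $T$ receives at least $18$.\qed
\end{proof}

\begin{lemma}
A $1$-quadrilateral $Q$ has final charge at least $4-\alpha$ if it is
critical, and at least $0$ otherwise.
\label{lem:quadrilateral}
\end{lemma}
\begin{proof}
The initial charge $\alpha+2\geq6$ covers any single payment. So we may
assume that $Q$ supplies a triangle through each of its two inner
segments. Note that $2(\alpha-1)\leq\alpha+3$.
\begin{itemize}
\item \emph{$Q$ supplies two $1$-triangles:} It pays at most
$2(\alpha-1)$, so it ends with at least $4-\alpha$. If it receives
charge in Step~1, it ends with at least $0$. Suppose that it receives
nothing, and write $Q=vxyz$ with vertex $v$. By (O1), the edge through
$x$ and $y$ has a third crossing beyond $x$. It thus has none beyond
$y$. So the cell across $yz$ has an outer segment, and must be the
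supplied $1$-triangle. The same holds with $x$ and $z$ exchanged. Hence,
$Q$ is critical.

\item \emph{$Q$ supplies a $0$-triangle $T$:} The side in question has
type B. Say it is $s_{12}$, where $\rho_2$ is uncrossed and $\rho_1$ is
crossed by an edge $g$ at a point $p$. The outer segments of $Q$ lie on
$\rho_2$ and $g$. The cell across the one on $g$ contains the last
segment of $\rho_1$, so it is a $2$-triangle. Thus, $Q$ has at least
$\alpha+3$ after Step~1. If $Q$ supplies a second $0$-triangle, then the
two share a crossing, and each takes $\alpha-1$ by Lemma~\ref{lem:flip}.
So assume that $Q$ supplies a $1$-triangle $S$. We may also assume that
$T$ has at most one side of type A, since otherwise $Q$ again pays at
most $2(\alpha-1)$. The cell between $\rho_6$ and $\rho_1$ is either a
$0$-quadrilateral or $S$ itself.

In the first case, $s_{12}$ is weak and $\rho_6$ is crossed. So $\rho_3$
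is uncrossed, and the cell between $\rho_2$ and $\rho_3$ is a second
$2$-triangle next to $Q$. Hence,
$\ch^*(Q)\geq(\alpha+4)-5-(\alpha-1)=0$.

In the second case, $p$ is the only crossing of $g$. By (O1), the two
cells at $p$ other than $Q$ and $S$ are $2$-triangles. They are adjacent
to each other, so one gives $2$ to $Q$ and the other gives $2$ to $S$.
Hence, $\ch^*(Q)\geq(\alpha+4)-6-(\alpha-2)=0$.\qed
\end{itemize}
\end{proof}

\begin{lemma}
A $0$-pentagon $P$ has non-negative final charge.
\label{lem:pentagon}
\end{lemma}
\begin{proof}
The initial charge of $P$ is $5\alpha-6=4(\alpha-1)+(\alpha-2)$.

Suppose first that $P$ supplies no $0$-triangle. It suffices to show
that if $P$ supplies five $1$-triangles, then one of them is light. Let
the sides of $P$ lie on the edges $e_i$, $i\in\mathbb{Z}_5$, in cyclic
order. Let the corridor through the $i$-th side contain $k_i$
$0$-quadrilaterals. Then $e_i$ has exactly $2+k_{i-1}+k_{i+1}$
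crossings, so $k_{i-1}+k_{i+1}\leq1$. Any two indices with $k_i>0$ are
therefore consecutive, and we may assume that $k_3=k_4=k_0=0$. Now $e_4$
has two crossings, and the $1$-triangle adjacent to $P$ along $e_4$ is
light.

Suppose now that $P$ supplies a $0$-triangle $T$. The side in question,
say $s_{12}$, has type C. Then $\rho_4$ and $\rho_5$ are uncrossed, and
by symmetry we may assume that $\rho_6$ is uncrossed too. The other four
sides of $P$ lie, in order, on $\rho_1$, an edge $g_1$, an edge $g_2$,
and $\rho_2$. The cell $P$ supplies no second $0$-triangle. Indeed, the
cells across the sides on $\rho_1$, $g_1$ and $g_2$ contain outer
segments of $\rho_6$, $\rho_1$ and $\rho_2$, respectively. A
$0$-triangle supplied through the side on $\rho_2$ would be adjacent to
$P$ and share a crossing with $T$, contrary to Lemma~\ref{lem:flip}.

If $P$ supplies at most three $1$-triangles, it pays at most
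$\alpha+3(\alpha-1)\leq5\alpha-6$. So let it supply four. The cells
across the sides on $\rho_1$, $g_1$ and $g_2$ are then $1$-triangles.
The first and the third show that $g_1$ has only two crossings, so the
second is light. This is enough if $T$ takes $\alpha-1$ from $P$.

Otherwise, $T$ takes $\alpha$ and has a weak side, which must be
$s_{34}$. Let $g_3$ be the edge that crosses $\rho_3$. The supplier of
$s_{34}$ is a $1$-quadrilateral with an outer segment on $g_3$. It
supplies a $1$-triangle through the $0$-quadrilateral $R$ between
$\rho_2$ and $\rho_3$. This corridor runs along $g_3$ and $\rho_2$. It
ends directly after $R$, because $\rho_2$ has no further crossing.
Hence, $g_3$ has only two crossings. The corridor from $P$ across
$\rho_2$ passes through $R$ in the other direction and leaves it over
$g_3$. It also ends directly after $R$, because $\rho_3$ has no further
crossing. Its $1$-triangle is therefore a second light one, and $P$ pays
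at most $\alpha+2(\alpha-1)+2(\alpha-2)=5\alpha-6$.\qed
\end{proof}

An inner segment of a cell is \emph{extreme} if it is next to an outer
segment on the boundary of that cell. A $1$- or $2$-cell with at least
two inner segments has exactly two extreme ones.

\begin{lemma}
Let $f$ be a $0$-cell with $|f|\geq6$, or a $1$- or $2$-cell with
$|f|\geq5$. Let $t$ be the number of extreme segments through which $f$
pays at most $3$. Then $\ch^*(f)\geq3t$. If $f$ is a $2$-cell, then
$\ch^*(f)\geq3t+10-2\alpha$.
\label{lem:large}
\end{lemma}
\begin{proof}
A side of type B is an extreme segment of its supplier. So $f$ pays at
most $6$ through an extreme segment and at most $\alpha$ through any
other. Let $f$ have $j$ inner segments. A $0$-cell has $t=0$ and
$j\geq6$, and it keeps at least
$(5\alpha-6)(j-4)-\alpha j\geq4\alpha-12>0$. A $1$-cell has $j\geq3$ and
keeps at least
\[
(2\alpha+2)(j-1)-\alpha-(12-3t)-\alpha(j-2)\ \geq\ 2\alpha-8+3t .
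\]
A $2$-cell has $j\geq2$ and keeps at least
\[
(10-\alpha)j+2-(12-3t)-\alpha(j-2)=(10-2\alpha)(j-1)+3t .
\]
The claims follow from $4\leq\alpha<5$.\qed
\end{proof}

\noindent We can now supply what was assumed in
Section~\ref{sec:upper-bound}.

\begin{theorem}
The drawing $\Gamma^+$ has Properties (P1) and (P2).
\label{thm:charge}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:triangles}--\ref{lem:large} cover all cells and prove
(P1). For (P2), let $\alpha=4$. Inequality~\eqref{eq:budget} was derived
from (P1) alone. So the final charges are non-negative and add up to at
most $4$.

Call a rung \emph{free} if it belongs to only one tile. Suppose that the
rung $vu$ in Figure~\ref{fig:main}a is free. The edge $e$ that starts at
$w$ and passes through $y$ and $x$ has one more crossing $x'$, after
which it ends. Let $F$ and $F'$ be the two cells at $x$ outside the
tile. Each has an outer segment on $vu$, and $xx'$ is an extreme segment
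of both. Neither is critical, since $vu$ is free. They are not both
$1$-triangles, since no triangle supplies another. Let $L\in\{F,F'\}$ be
a cell that is not a $1$-triangle. The cell across $xx'$ has a vertex,
so $L$ pays at most $3$ through $xx'$. We claim that $L$ is a $1$-cell
with $\ch^*(L)\geq3$.

If $L$ is a $2$-quadrilateral, it keeps at least $8-3=5$. A larger
$2$-cell also keeps at least $5$, by Lemma~\ref{lem:large}. Both are
impossible. If $L$ is a $1$-cell with $|L|\geq5$, the claim follows from
Lemma~\ref{lem:large}. Let $L$ be a $1$-quadrilateral, with initial
charge $6$, and let its second inner segment $x'z'$ lie on an edge $g$.
The cell across $x'z'$ contains the last segment of $e$. So $L$ supplies
only adjacent $1$-triangles, and the claim is clear unless there are two
of them. In that case $g$ has only two crossings, because $L$ is not
critical. The $1$-triangle across $x'z'$ is then light. By (O1), the two
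remaining cells at $z'$ are adjacent $2$-triangles, and one of them
gives $2$ to $L$. Thus, $\ch^*(L)\geq6+2-3-2=3$, as claimed.

At most one cell has final charge $3$ or more. Consequently, the other
one of $F$ and $F'$ is a $1$-triangle, and all free rungs lead to the
same cell $L$. Every tile has two rungs, so the number of free rungs is
even. Hence, each of the two outer segments of $L$ lies on a free rung.
Both extreme segments of $L$ then border $1$-triangles and lie on edges
with three crossings. If $|L|=4$, this makes $L$ critical. If
$|L|\geq5$, Lemma~\ref{lem:large} gives $\ch^*(L)\geq6$. Both are
contradictions, so no rung is free.\qed
\end{proof}

\section{Discussion and Conclusion}
\label{sec:conclusions}
Theorem~\ref{thm:main} gives the tight bound on the density of simple
$3$-planar graphs. It lies four edges below the bound for multigraphs,
and by $(*)$ the drums are the only simple $3$-planar drawings on at
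least four vertices that exceed it. The theorem also applies to small
graphs. For instance, it shows that $K_9$ minus an edge, which has $35$
edges, is not $3$-planar. Some questions remain open.
\begin{itemize}
\item What is the exact maximum for each $n$ that is not divisible by
$6$? In particular, is $\lfloor\frac{11}{2}n-15\rfloor$ attained for
infinitely many odd $n$?
\item Which simple $3$-planar graphs have exactly $\frac{11}{2}n-15$
edges? Are all large ones cylindrical, as in Appendix~\ref{app:bound}?
\item Can charging the corners around each vertex also determine the
additive constant for simple $4$-planar graphs?
\end{itemize}

\appendix
\section*{Appendix}
\section{Simple 3-planar graphs with 5.5n--15 edges}
\label{app:bound}
The infinite family below is the cylindrical construction of Pach et
al.~\cite{PRTT}. We include it for completeness.

\begin{theorem}
For $n=10$ and for every $n\geq12$ divisible by $6$, there is a simple
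$3$-planar graph with $n$ vertices and $\frac{11}{2}n-15$ edges.
\end{theorem}
\begin{proof}
For $n=10$, build the annulus of a drum with indices in
$\mathbb{Z}_{10}$, and insert all five diagonals into each of the two
pentagonal faces. The result is simple and $3$-planar, and it has
$30+10=40$ edges.

Let $n=6(h+1)$ with $h\geq1$. Take concentric cycles
$v^t_0\ldots v^t_5$ for $0\leq t\leq h$, and join $v^t_i$ to
$v^{t+1}_i$ whenever $i\equiv t\pmod2$. This creates $3h$ hexagonal
faces between consecutive cycles. Insert six short and two long
diagonals into each of them. A diagonal between different cycles occurs
in only one face. The chord $v^t_iv^t_{i+2}$ is drawn between the cycles
$t$ and $t+1$ if $i\equiv t\pmod2$, and between the cycles $t-1$ and $t$
otherwise, provided that these cycles exist. So no parallel edges arise.

The first and the last cycle each still miss three short diagonals,
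which form a triangle. Insert these, together with the three long
diagonals, into the face bounded by the cycle. There, each long diagonal
has three crossings and each short one has one. The total number of
edges is $6(h+1)+3h+24h+12=33h+18=\frac{11}{2}n-15$.\qed
\end{proof}
\end{document}
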